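# Existence Through the Supersonic Stage for a Compressible Liquid Striking a Wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a compressible liquid drop which strikes a rigid wall at small Mach number continues past the moment of contact as a unique solution of the three-dimensional Euler equations with a shock attached to the contact line. The lifespan of this solution is asymptotic to the time at which the contact line becomes sonic, and its pressure converges to the one predicted by Lesser's acoustic theory. No symmetry is assumed.

## 1. The Euler Equations for a Liquid Impact

A barotropic liquid above the rigid wall $\{x_3=0\}$ moves according to
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)=0.\tag{1.1}$$
Points are written $x=(y,x_3)$. The free surface moves with the liquid and $P=0$ there, while $u_3=0$ on the wetted part of the wall. The pressure law is smooth near $\rho=1$, and
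$$P(1)=0,\qquad P'(1)=1,\qquad \Gamma:=1+\tfrac12P''(1)>0.\tag{1.2}$$
The first two conditions fix the units. The third is genuine nonlinearity, and it holds for Tait's law.

Let $\Omega\subset\{x_3>0\}$ be a smooth bounded domain whose closure meets the wall only at the origin. Near that point $\partial\Omega$ is a graph $x_3=H(y)$, and we assume that its principal curvatures at the origin satisfy $\kappa_1\ge\kappa_2>0$. The drop $\Omega-\epsilon te_3$, with
$$\rho=1,\qquad u=-\epsilon e_3,\tag{1.3}$$
is an exact solution for $t<0$. Here $\epsilon>0$ is the impact Mach number. The problem is to continue this solution to $t>0$.

Two other problems are included. A velocity of any size parallel to the wall can be added by a Galilean transformation. Reflection across the wall gives the collision of two mirror-image drops, which is a splash singularity of the free boundary problem.

From now on we measure $t$ and $x$ in units of $\epsilon$, which leaves (1.1) unchanged. The undisturbed surface becomes $x_3=\epsilon(\tau_\epsilon(y)-t)$, where
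$$\tau_\epsilon(y)=\epsilon^{-2}H(\epsilon y),\qquad \tau_0(y)=\tfrac12(\kappa_1y_1^2+\kappa_2y_2^2)$$
in principal axes. The function $\tau_\epsilon$ is smooth up to $\epsilon=0$, and the wall is wetted at $y$ at time $\tau_\epsilon(y)$. The contact line moves with speed $1/|\nabla\tau_\epsilon|$. In the limit $\epsilon\to0$ it is everywhere supersonic exactly until
$$T_*=\frac1{2\kappa_1}.$$

**Definition 1.1.** An *attached shock solution* of class $C^m$ on $[0,T]$ consists of the following.

1. A $C^{m+1}$ function $\psi(x)$ on the closed half-space. The set $\{\psi\le T\}$ is compact, $\partial_3\psi>0$ on it, and it meets the wall in $\{\tau_\epsilon\le T\}$, where $\psi=\tau_\epsilon$.
2. A solution of (1.1) which is $C^m$ on the closed region $\{\psi(x)\le t\le T\}$, with $u_3=0$ on the wall and $|\rho-1|<\delta_0$. The constant $\delta_0$ is fixed in Section 2.1.

On $t=\psi(x)$ we require $\rho>1$ and the Rankine–Hugoniot conditions with the state (1.3). The rest of the drop above the wall keeps the state (1.3).

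The compressed region lies inside the drop, because $\psi\ge\tau_\epsilon$. An attached shock solution is therefore an entropy weak solution of the free boundary problem.

### 1.1 Previous results

Local well-posedness for a compressible liquid with a free surface is due to Lindblad [19]; see also Trakhinin [26]. These results stop when the surface meets itself or an obstacle. For incompressible liquids, self-contact in finite time was established by Castro–Córdoba–Fefferman–Gancedo–Gómez-Serrano [1] and Coutand–Shkoller [3].

What happens after contact has been studied extensively by formal and numerical methods. Heymann [11] described a shock attached to a supersonic contact line and computed the pressure there from the jump conditions. Lesser [17] found the pressure in the whole compressed region in the acoustic approximation. Korobkin [15] placed this *supersonic stage* at the start of a theory based on matched asymptotics. For simulations, see [9]. I know of no proof that the Euler equations have a solution throughout this stage, or that the acoustic approximation is valid there.

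Multidimensional shocks were constructed for short times by Majda [20]. Fronts issuing from a common edge were treated by Métivier [22], by Chen [2], and for analytic data by Harabetian [10]. The closest result is that of Li [18], who constructs a shock leaving a wall in three dimensions from incompatible data. Such methods should give a solution of our problem for a short time at each fixed $\epsilon$. They give no lower bound comparable with $T_*$, since the shock has strength $\epsilon$ and their estimates degenerate as $\epsilon\to0$.

Estimates and existence times independent of the strength were obtained by Métivier [23] and Francheteau–Métivier [5], for the short-time Cauchy problem with no wall. For irrotational shocks, multiplier methods were used by Majda–Thomann [21] and, over long times, by Ginsberg–Rodnianski [6]. Our second multiplier is of that kind. Here, however, we impose the jump conditions of (1.1), so a curved shock generates vorticity, and the shock meets a characteristic boundary.

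### 1.2 Energy estimates

Let $U=(\dot\eta,\dot v)$ be a perturbation of the enthalpy and velocity behind the shock. Let $n$ be the normal to the shock and $M$ the Mach number of the flow behind it, relative to the shock. To leading order, the acoustic energy $\frac12\int|U|^2$ enters through the shock at the rate
$$\tfrac12\big((\dot\eta-n\cdot\dot v)^2+|\dot v_\perp|^2-(1-M)|U|^2\big).$$
The only favorable term has size $1-M\sim\epsilon$. The jump conditions tie $\dot v_\perp$ to the gradient of the displacement of the front, so this estimate does not close.

For irrotational $U$, a nearly characteristic multiplier gives $|\dot v_\perp|^2$ the favorable sign. We therefore split $U$ into two parts. The first solves a dissipative problem and carries all the vorticity. The second is irrotational and carries the displacement of the front. With a suitable weight, the two estimates combine with no loss of derivatives and with only a polynomial loss in $\epsilon$. As in the work of Guès [8] on geometrical optics, an approximate solution of infinite order absorbs that loss.

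**Theorem 1.2.** *If $T<T_*$ and $\epsilon$ is small, there is a unique sufficiently regular attached shock solution on $[0,T]$. To leading order its pressure is $\epsilon\eta_0$, where*
$$\eta_0(t,x)=\frac1{2\pi}\,\partial_t\int_{\tau_0(y')+|x-(y',0)|<t}\frac{dy'}{|x-(y',0)|}.\tag{1.4}$$
*If $T>T_*$ and $\epsilon$ is small, there is no attached shock solution on $[0,T]$.*

Theorem 6.1 is the full statement. In physical units, take a spherical drop of radius $R$, density $\rho_0$ and sound speed $c_0$. The lifespan is asymptotic to $t_*=\epsilon R/2c_0$. The pressures at the center of the wetted disc and at the contact line are
$$\epsilon\rho_0c_0^2\,(1+t/t_*)^{-1/2}\qquad\text{and}\qquad\epsilon\rho_0c_0^2\,(1-t/t_*)^{-1/2},$$
with relative error $O(\epsilon)$ when $t/t_*$ stays away from $1$. We do not treat the detachment of the shock or the jet that follows it.

## 2. Definitions and assumptions

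We fix $0<T<T_*$ and take $\epsilon$ small. Constants may depend on $P$, $H$, $T$ and the number of derivatives. They never depend on $\epsilon$, and they depend on the exponent $\gamma$ below only when written $C_\gamma$. Repeated indices are summed.

### 2.1 The jump conditions

We use the enthalpy $h=\int_1^\rho P'(\lambda)\lambda^{-1}d\lambda$ as the thermodynamic variable, and write $c=\sqrt{P'}$. A shock which takes (1.3) to enthalpy $h$ moves with speed $\sigma$ relative to the incident liquid. It changes the normal velocity by $J$ and preserves the tangential velocity, where
$$\sigma^2=\frac{\rho P}{\rho-1},\qquad J=\sigma\Big(1-\frac1\rho\Big).$$
Taylor expansion gives
$$c=1+(\Gamma-1)h+O(h^2),\qquad \sigma=1+\tfrac\Gamma2h+O(h^2),\qquad J=h-\tfrac{\Gamma-1}2h^2+O(h^3).$$
In particular
$$J'(h)=c^{-1}+O(h^2),\qquad \frac{\sigma-J}{c}=1-\tfrac\Gamma2h+O(h^2).\tag{2.1}$$
We choose $\delta_0$ so that $J'>0$, $\sigma'>0$, and the shocks with $h>0$ satisfy Lax's inequalities, whenever $|\rho-1|\le\delta_0$.

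### 2.2 The acoustic front

Set
$$\varphi(x)=\min_{y'}\big(\tau_0(y')+|x-(y',0)|\big),\qquad \Sigma=\{x_3\ge0,\ \varphi\le T\},\qquad \nu=\sqrt{1-2\kappa_1T}.$$

**Lemma 2.1.** *The function $\varphi$ is convex and 1-Lipschitz. It is smooth on $\{x_3\ge0,\ \varphi<T_*\}$. On $\Sigma$ we have $|\nabla\varphi|=1$, $\partial_3\varphi\ge\nu$ and $\varphi(y,0)=\tau_0(y)$.*

*Proof.* The first assertion is clear from the formula. If $\varphi(x)<T_*$ and $y'$ is a minimizer, then $\xi=\nabla\tau_0(y')$ satisfies $|\xi|^2\le2\kappa_1\varphi(x)<1$. So $x$ lies on the ray from $(y',0)$ in the direction $(\xi,\sqrt{1-|\xi|^2})$. For fixed $x_3\ge0$ this says that $y$ is the $\xi$-gradient of the uniformly convex function
$$\tfrac12\big(\xi_1^2/\kappa_1+\xi_2^2/\kappa_2\big)-x_3\sqrt{1-|\xi|^2}.$$
Hence $\xi$ is a smooth function of $x$, and $\nabla\varphi$ is the direction of the ray. ∎

### 2.3 Coordinates attached to the shock

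We replace $t$ by $s=t-\psi(x)$ and work in the compact convex set
$$\mathcal D=\{(s,x):\ s\ge0,\ x_3\ge0,\ s+\varphi(x)\le T\}.$$
Its faces are the shock $\{s=0\}$, which we identify with $\Sigma$, the wall $\{x_3=0\}$, and the top. The *edge* is $\{s=x_3=0\}$.

Write $(h,u)=\epsilon V=\epsilon(\eta,v)$. From now on $\nabla$ is the $x$-gradient at fixed $s$. Put
$$p=\nabla\psi,\qquad n=\frac p{|p|},\qquad \overline\nabla=\nabla-p\,\partial_s,\qquad D_t=\partial_s+\epsilon v\cdot\overline\nabla,\qquad M=\frac{1-\epsilon v\cdot p}{c|p|}.$$
Thus $\overline\nabla$ is the physical gradient and $D_t$ is the material derivative. The subscript $\perp$ denotes the component orthogonal to $n$. For $U=(\dot\eta,\dot v)$ define
$$L[V,\psi]U=\big(c^{-2}D_t\dot\eta+\overline\nabla\cdot\dot v,\ \ D_t\dot v+\overline\nabla\dot\eta\big),\qquad c=c(\epsilon\eta),$$
$$\mathcal R(V,p)=(\mathcal R_1,\mathcal R_0)=\big(v+e_3-\epsilon^{-1}J(\epsilon\eta)\,n,\ \ \sigma(\epsilon\eta)|p|-1-\epsilon p_3\big).$$
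The problem becomes
$$L[V,\psi]V=0\ \text{ in }\mathcal D,\qquad \mathcal R(V,\nabla\psi)=0\ \text{ on }\Sigma,\qquad v_3=0,\ \ \psi=\tau_\epsilon\ \text{ on }x_3=0.\tag{2.2}$$
These equations are smooth up to $\epsilon=0$. When $\mathcal R=0$ we have $M=(\sigma-J)/c$. We also use the symmetric matrices $E_\xi(\dot\eta,\dot v)=(\xi\cdot\dot v,\xi\dot\eta)$ and $E_i=E_{e_i}$.

### 2.4 Weighted Sobolev spaces

Let $C_0$ be the constant fixed in (4.8), and set
$$z=\nu x_3,\qquad r=s+z,\qquad w=s+C_0\epsilon z,\qquad W=(wr)^{-\gamma},\qquad\gamma\ge1.$$
The edge is $\{r=0\}$, and $\epsilon r\le w\le r$. The basic norms are
$$\|F\|_{\mathcal D}^2=\int_{\mathcal D}W^2r^{-1}|F|^2,\qquad \|G\|_\Sigma^2=\int_\Sigma W^2|G|^2.$$
We also need norms which do not involve $\epsilon$:
$$\|F\|_{j,\mathcal D}=\sum_{|\alpha|\le j}\|r^{|\alpha|-2\gamma-1/2}\partial^\alpha F\|_{L^2(\mathcal D)},\qquad \|G\|_{j,\Sigma}=\sum_{|\alpha|\le j}\|r^{|\alpha|-2\gamma}\partial^\alpha G\|_{L^2(\Sigma)}.$$
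On either set, $\|\cdot\|_0\le\|\cdot\|\le\epsilon^{-\gamma}\|\cdot\|_0$.

A *test pair* $\mathbf u=(U,\phi)$ consists of a smooth $U=(\dot\eta,\dot v)$ on $\mathcal D$ and a smooth function $\phi$ on $\Sigma$. Both vanish for small $r$, and $\dot v_3=0$ on the wall. We set
$$\|\mathbf u\|_{\mathcal X_j}=\|U\|_{j,\mathcal D}+\|U\|_{j,\Sigma}+\|\nabla\phi\|_{j,\Sigma}+\|\phi/r\|_{j,\Sigma},\qquad \|(f,g)\|_{\mathcal Y_j}=\|rf\|_{j,\mathcal D}+\|g\|_{j,\Sigma}.$$
The space $\mathcal Y_j$ is the completion of the smooth data which vanish for small $r$.

## 3. The approximate solution

We first expand at the edge, and then in powers of $\epsilon$. A smooth function is *flat* on a set if all its derivatives vanish there.

**Lemma 3.1.** *For small $\epsilon\ge0$, problem (2.2) has a formal solution in powers of $(s,x_3)$, with coefficients smooth in $(\epsilon,y)$. For an attached shock solution of class $C^m$, the Taylor expansions of $V$ and $\nabla\psi$ at the edge agree with it through order $m$.*

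*Proof.* At the edge, $p=(p',p_3)$ with $p'=\nabla\tau_\epsilon$. We must solve $\mathcal R=0$, $v_3=0$ for $(V,p_3)$. At $\epsilon=0$ a solution is
$$p_3=\sqrt{1-|p'|^2},\qquad \eta=1/p_3,\qquad v=\eta p-e_3.\tag{3.1}$$
The linearized equations there are $\dot p_3=0$, $\dot v=\dot\eta p$, $\dot v_3=0$, and they have only the zero solution. The implicit function theorem gives a nondegenerate root for small $\epsilon$.

At $y=0$ the equations reduce to $J(h)=\epsilon$, which has only one root. The wetted set is connected, so every attached shock solution takes this root along the whole edge.

Now let $i\ge1$. The unknowns are the part of $V$ homogeneous of degree $i$ in $(s,x_3)$, and the coefficient $\pi$ of $x_3^i$ in $\partial_3\psi$. We impose the interior equations at degree $i-1$, and the wall and shock conditions at degree $i$. These are $4i+5$ linear equations in $4i+5$ unknowns, whose right sides depend on lower coefficients and their $y$-derivatives. It suffices to show that the homogeneous system has only the zero solution, for a range of $\epsilon$ independent of $i$.

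Freeze the coefficients at the edge, and put
$$t'=s+p_3x_3,\qquad \ell=1-\epsilon v\cdot p,\qquad \mu=(\ell^2/c^2-|p'|^2)^{1/2}>0.$$
Then $D_t=\ell\partial_{t'}$ and $\overline\nabla=(-p'\partial_{t'},\partial_3)$ on functions of $(t',x_3)$. The interior solutions of degree $i$ are
$$\sum_\pm\alpha_\pm(t'\mp\mu x_3)^i\,(\ell,p',\pm\mu)+x_3^i\,(0,\xi,0),\qquad \xi\in\mathbb R^2.$$
The wall condition gives $\alpha_+=\alpha_-$. On the shock the two acoustic amplitudes are $\beta_\pm=\alpha_\pm(p_3\mp\mu)^i$, so $|\beta_+|\le|\beta_-|$.

The linearized shock conditions are four equations for $(\beta_+,\beta_-,\xi,\pi)$, with coefficients independent of $i$. At $\epsilon=0$ they read $\pi=0$ and $(\xi,-2\mu\beta_-)=0$. For small $\epsilon$ they therefore give $|(\beta_-,\xi,\pi)|\le C\epsilon|\beta_+|$. Hence all the unknowns vanish. ∎

Let $L_0=(I-E_{\nabla\varphi})\partial_s+E_i\partial_i$. This is the constant coefficient acoustic operator in the variables $t=s+\varphi(x)$ and $x$.

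**Lemma 3.2.** *If $f,g$ are smooth and flat at the edge, there is a smooth $U$, flat at the edge, with*
$$L_0U=f,\qquad \dot v-\dot\eta\nabla\varphi=g\ \text{ on }\Sigma,\qquad \dot v_3=0\ \text{ on the wall}.$$

*Proof.* The derivatives $U_i=\partial_s^iU|_{s=0}$ must satisfy
$$(I-E_{\nabla\varphi})U_{i+1}+E_l\partial_lU_i=\partial_s^if|_{s=0}.$$
The kernel of $I-E_{\nabla\varphi}$ is spanned by $(1,\nabla\varphi)$, and $g$ determines $U_0$ modulo this kernel. Suppose $U_i$ is known up to a term $b\,(1,\nabla\varphi)$. The solvability condition for $U_{i+1}$ is then a transport equation for $b$, with operator
$$2\nabla\varphi\cdot\nabla+\Delta\varphi.\tag{3.2}$$
We solve it along the rays with $b=0$ on the wall. This determines $U_i$, and $U_{i+1}$ modulo the kernel. By induction every $U_i$ is flat on the wall.

Borel summation gives $U'$, flat on the wall, which satisfies the condition on $\Sigma$ and for which $f-L_0U'$ is flat on $\Sigma$. Extend this error by zero to $t<\varphi(x)$. Solve the acoustic system in the half-space with this source, with $\dot v_3=0$ on the wall and zero data in the past (Appendix B). Since $\varphi$ is 1-Lipschitz, the solution vanishes for $t<\varphi(x)$. It is thus flat on $\Sigma$, and we add it to $U'$. ∎

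**Proposition 3.3.** *There are $V^a,\psi^a$, smooth in all variables up to $\epsilon=0$, with the following properties.*

1. *They satisfy the wall conditions in (2.2) and have the edge expansion of Lemma 3.1.*
2. *The residuals $L[V^a,\psi^a]V^a$ and $\mathcal R(V^a,\nabla\psi^a)$ are flat at $r=0$ and at $\epsilon=0$.*
3. *At $\epsilon=0$ we have $\psi^a=\varphi$, and $\eta^a$ is the function $\eta_0$ of (1.4). Moreover $\eta_0>0$ on $\mathcal D$.*

*Proof.* Sum the series of Lemma 3.1 by Borel's lemma, preserving the wall conditions. The residuals are flat at the edge, and all later corrections will be flat there too.

At $\epsilon=0$ the equation $\mathcal R_0=0$ is the eikonal equation, which determines the expansion of $\psi$ at the wall. After a flat correction we may therefore assume $\psi=\varphi$ at $\epsilon=0$. The remaining equations at $\epsilon=0$ are linear in $V$, and Lemma 3.2 removes their residual. Call the resulting solution $V_0=(\eta_0,v_0)$.

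Suppose the residuals are $O(\epsilon^i)$ with $i\ge1$. A correction $\epsilon^i(U,\dot\psi)$ removes their leading terms if
$$\nabla\varphi\cdot\nabla\dot\psi=g_0,\qquad \dot v-\dot\eta\nabla\varphi=g_1+\eta_0(\nabla\dot\psi)_\perp,\qquad L_0U=f+E_{\nabla\dot\psi}\partial_sV_0,$$
for certain data $f,g_0,g_1$ flat at the edge. We solve the first equation along the rays, with $\dot\psi=0$ on the wall, and the other two by Lemma 3.2. Borel summation in $\epsilon$ gives properties 1 and 2.

Extend $(\eta_0,v_0+e_3)$ by zero to $t<\varphi(x)$. Its jump lies in the kernel of $I-E_{\nabla\varphi}$, so it solves the acoustic system in distributions. The even reflection of $\eta_0$ thus satisfies
$$(\partial_t^2-\Delta)\eta_0=2\,\partial_t\mathbf 1_{t>\tau_0(y)}\,\delta(x_3),$$
and the retarded potential gives (1.4). The coarea formula shows that $\eta_0>0$ for $s>0$. On $\Sigma$ the operator (3.2) annihilates $\eta_0$, and $\eta_0>0$ at the edge by (3.1). So $\eta_0>0$ there as well. ∎

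## 4. The energy identity

A *background* is a smooth pair $(V,\psi)$ with $v_3=0$ on the wall and
$$\|V-V^a\|_{C^1}+\|\psi-\psi^a\|_{C^2}\le\epsilon^2.$$
For a background, $c$, $|p|$ and $M$ equal $1+O(\epsilon)$, and $n=\nabla\varphi+O(\epsilon)$, all in $C^1$. By (2.1) and Proposition 3.3, there is a fixed $\theta>0$ with
$$1-M=\tfrac\Gamma2\epsilon\eta_0+O(\epsilon^2)\ge4\theta\epsilon\qquad\text{on }\Sigma.\tag{4.1}$$

Write $L=L[V,\psi]$ and $q=\dot\eta/c$. Define
$$L_*U=LU+(0,\ \epsilon\dot v_i\overline\nabla v_i),\qquad \mathcal TU=\dot v-p(\dot\eta+\epsilon v\cdot\dot v),\qquad YU=q-n\cdot\dot v.$$
These operators are adapted to potential flows. If $U_\Phi=(-D_t\Phi,\overline\nabla\Phi)$ and $\Box=-c^{-2}D_t^2+\overline\nabla\cdot\overline\nabla$, then
$$L_*U_\Phi=(\Box\Phi,0),\qquad \mathcal TU_\Phi=\nabla\Phi,\qquad YU_\Phi=-(c^{-1}D_t+n\cdot\overline\nabla)\Phi.\tag{4.2}$$
For any $U$, a direct computation gives
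$$(\mathcal TU)_\perp=\dot v_\perp,\qquad n\cdot\mathcal TU=-c|p|\big(YU+(1-M)\,n\cdot\dot v\big)-\epsilon|p|\,v_\perp\cdot\dot v_\perp.\tag{4.3}$$
In particular $n\cdot\mathcal TU=-YU+O(\epsilon|U|)$.

**Lemma 4.1.** *There is $\gamma_0$ such that, for $\gamma\ge\gamma_0$ and $U$ as in a test pair,*
$$\gamma\|U\|_{\mathcal D}^2+\epsilon\|U\|_\Sigma^2\le C\big(\gamma^{-1}\|rL_*U\|_{\mathcal D}^2+\|\mathcal TU\|_\Sigma^2\big).\tag{4.4}$$
*If $L_*U=0$ and $\overline\nabla\times\dot v=0$, then*
$$\gamma\|U\|_{\mathcal D}^2+\epsilon\|U\|_\Sigma^2+\|\mathcal TU\|_\Sigma^2\le C\epsilon^{-1}\|YU\|_\Sigma^2.\tag{4.5}$$

*Proof.* We use the frame $X_0=c^{-1}D_t$, $X_i=\overline\nabla_i$, whose divergences are $O(\epsilon)$. Components of covectors refer to this frame. Let $Q$ be the symmetric tensor with
$$Q^{00}=\tfrac12(q^2+|\dot v|^2),\qquad Q^{0i}=q\dot v_i,\qquad Q^{il}=\dot v_i\dot v_l+\tfrac12(q^2-|\dot v|^2)\delta_{il}.$$
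Write $\xi\succeq0$ if $\xi_0\ge|(\xi_1,\xi_2,\xi_3)|$. Since $Q$ has the algebraic form of the stress tensor of a scalar wave, $Q(\xi,\xi')\ge0$ whenever $\xi,\xi'\succeq0$. The equations give
$$X_\mu Q^{\mu0}=O\big(\epsilon|U|^2+|U||L_*U|\big).\tag{4.6}$$
The same bound holds for $X_\mu Q^{\mu i}$ when $\overline\nabla\times\dot v=0$.

Put $e=(1,0)$ and $\lambda=(1,-n)$, and abbreviate $Y=YU$. Then
$$Q(\lambda,\lambda)=Y^2,\qquad Q(\lambda,e)=\tfrac12(Y^2+|\dot v_\perp|^2),\qquad Q(e,e)\simeq|U|^2.\tag{4.7}$$
Also $\mathrm ds=|p|(\lambda-(1-M)e)=\lambda+O(\epsilon)$ and $\mathrm dz=\nu(0,e_3)+O(\epsilon)$. Since $n_3\ge\nu-O(\epsilon)$,
$$|n-\nu e_3|^2\le1-\nu^2+O(\epsilon),\qquad \big|\tfrac12n-C_0\epsilon\nu e_3\big|\le\tfrac12-C_0\nu^2\epsilon+O(C_0^2\epsilon^2).$$
We may therefore fix $C_0\ge1$ and $c_1>0$ so that, for small $\epsilon$,
$$\mathrm dr\succeq c_1e,\qquad \mathrm dw\succeq\tfrac12\lambda.\tag{4.8}$$

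For a covector field $\zeta\succeq0$ let $\mathcal J=Q^{\mu\mu'}\zeta_{\mu'}X_\mu$. We will always have $\zeta=e$ on the wall, so the flux there is $q\dot v_3=0$. The flux out of the top is nonnegative, since $\mathrm d(s+\varphi)=e+O(\epsilon)$. For a weight $\Theta>0$ the divergence theorem gives
$$\int_{\mathcal D}Q(\zeta,-\mathrm d\Theta)\le\int_\Sigma\Theta\,Q(\zeta,\mathrm ds)+\int_{\mathcal D}\Theta\,|\operatorname{div}\mathcal J|.\tag{4.9}$$

*The first multiplier.* Take $\zeta=e$ and $\Theta=W^2$. By (4.8), the left side of (4.9) is at least $C^{-1}\gamma\|U\|_{\mathcal D}^2$. On $\Sigma$, (4.1) and (4.3) give
$$Q(e,\mathrm ds)=|p|\big(Q(\lambda,e)-(1-M)Q(e,e)\big)\le C|\mathcal TU|^2-C^{-1}\epsilon|U|^2.\tag{4.10}$$
Together with (4.6), this proves (4.4).

*The second multiplier.* Take
$$\zeta=\beta\lambda+(1-\beta)e=(1,-\beta n),\qquad \beta=(1-\theta\epsilon)\frac zr,\qquad \Theta=W^2\frac rw.$$
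Then $1-\beta\simeq w/r$. Define
$$\mathcal E=\frac{Y^2}w+\frac{|\dot v_\perp|^2}r+\frac w{r^2}|U|^2.$$
By (4.8) we have $-\mathrm d\Theta\succeq C^{-1}\gamma\Theta(\lambda/w+e/r)$. Hence (4.7) gives
$$Q(\zeta,-\mathrm d\Theta)\ge C^{-1}\gamma\,\Theta\,\mathcal E.$$

We claim that $|\operatorname{div}\mathcal J|\le C\mathcal E$. Terms of size $\epsilon|U|^2/r$ are bounded by $\mathcal E$, because $\epsilon r\le w$. By (4.6), it remains to estimate $Q^{\mu i}X_\mu(\beta n_i)$.

For the derivative of $\beta$, we have $\mathrm d\beta=(1-\theta\epsilon)r^{-2}(s\,\mathrm dz-z\,\mathrm ds)$ and $(0,n)=e-\lambda$. So (4.7) gives
$$|Q((0,n),\mathrm d\beta)|\le C\Big(\frac s{r^2}|U|^2+\frac{Y^2+|\dot v_\perp|^2+\epsilon|U|^2}r\Big)\le C\mathcal E.$$

For the derivative of $n$, we have $X_0n=O(\epsilon)$ and $X_in_l=\partial_i\partial_l\varphi+O(\epsilon)$. The Hessian of $\varphi$ annihilates $\nabla\varphi$, and $q^2-|\dot v|^2=Y(q+n\cdot\dot v)-|\dot v_\perp|^2$. Therefore
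$$|Q^{\mu i}X_\mu n_i|\le C\big(|\dot v_\perp|^2+|Y||U|+\epsilon|U|^2\big)\le C\mathcal E,$$
where we used $|Y||U|\le rY^2/w+w|U|^2/r$. This proves the claim.

On $\Sigma$ we have $1-\beta=\theta\epsilon$. By (4.1),
$$\begin{aligned}|p|^{-1}Q(\zeta,\mathrm ds)&=\beta Y^2+\big(\theta\epsilon-\beta(1-M)\big)Q(\lambda,e)-\theta\epsilon(1-M)Q(e,e)\\&\le Y^2-C^{-1}\big(\epsilon|\dot v_\perp|^2+\epsilon^2|U|^2\big).\end{aligned}$$
Finally, $\Theta=W^2/(C_0\epsilon)$ on $\Sigma$, and $\Theta\mathcal E\ge W^2|U|^2/r$ in $\mathcal D$. For large $\gamma$, (4.9) and (4.3) give (4.5). ∎

We combine these estimates for a model of the linearized shock conditions,
$$\mathcal B\mathbf u=(\mathcal TU-\nabla\phi,\ YU)\qquad\text{on }\Sigma.$$
The energy and the size of the data are
$$\mathcal N(\mathbf u)=\gamma^{1/2}\|U\|_{\mathcal D}+\epsilon^{1/2}\|U\|_\Sigma+\|\nabla\phi\|_\Sigma+\gamma\epsilon^{-1/2}\|\phi/r\|_\Sigma,$$
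$$\mathcal M(f,g)=\gamma^{-1/2}\|rf\|_{\mathcal D}+\epsilon^{-1/2}\|g\|_\Sigma.$$

**Proposition 4.2.** *For smooth $(f,g)$ vanishing for small $r$, there is a test pair with $L_*U=f$ and $\mathcal B\mathbf u=g$. For $\gamma\ge\gamma_0$, every test pair satisfies*
$$\mathcal N(\mathbf u)\le C\mathcal M(L_*U,\mathcal B\mathbf u).\tag{4.11}$$

*Proof.* Write $g=(g_1,g_2)$. Let $U_1$ solve
$$L_*U_1=f,\qquad \mathcal TU_1=g_1\ \text{ on }\Sigma,$$
with the wall condition. The form $Q(e,\mathrm ds)$ has three positive directions and one negative direction. By (4.10) it is negative on the line $\ker\mathcal T$. The problem is thus maximal dissipative, and Appendix B applies.

Next solve $\Box\Phi=0$, with $\overline\nabla_3\Phi=0$ on the wall and $YU_\Phi=g_2-YU_1$ on $\Sigma$. The vector $c^{-1}D_t+n\cdot\overline\nabla$ is future null for $\Box$, and it points out of $\mathcal D$ because $M<1$. So this is a Sommerfeld condition, and Appendix B applies again. By (4.2), the pair $(U_1+U_\Phi,\Phi|_\Sigma)$ is a solution.

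For the estimate, take any test pair, with data $(f,g)$. Define $U_1$ as above and let $U_2=U-U_1=(\dot\eta_2,\dot v_2)$. Then $L_*U_2=0$ and $\mathcal TU_2=\nabla\phi$ on $\Sigma$.

We show that $U_2$ is irrotational. The field $D_t$ is tangent to the wall, and its backward integral curves reach $\Sigma$. Define $\Phi$ by $D_t\Phi=-\dot\eta_2$ and $\Phi|_\Sigma=\phi$. By (4.2), the field $b=\dot v_2-\overline\nabla\Phi$ satisfies
$$D_tb+\epsilon b_i\overline\nabla v_i=0,\qquad b-\epsilon p\,(v\cdot b)=0\ \text{ on }\Sigma.$$
Hence $b=0$.

Now apply (4.4) to $U_1$. By (4.3),
$$\epsilon^{-1/2}\|YU_2\|_\Sigma\le C\big(\epsilon^{-1/2}\|g\|_\Sigma+\epsilon^{1/2}\|U_1\|_\Sigma\big)\le C\mathcal M(f,g).$$
Applying (4.5) to $U_2$ bounds the first three terms of $\mathcal N$. Since $n\cdot\nabla\phi=-YU_2+O(\epsilon|U_2|)$, we also have $\epsilon^{-1/2}\|n\cdot\nabla\phi\|_\Sigma\le C\mathcal M(f,g)$. The Hardy inequality (A.2) bounds the last term. ∎

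**Remark 4.3.** The top entered only through the sign of its flux, here and in (A.2). So (4.11) also holds with all integrals restricted to $\{s+\psi_1(x)\le T_1\}$, for any $T_1$ and any $\psi_1=\varphi+O(\epsilon)$ in $C^1$.

## 5. The higher-order equations

### 5.1 The linearized equations

Let $L^a$ and $\mathcal B^a$ be the operators of the background $(V^a,\psi^a)$. We consider operators
$$\mathcal P\mathbf u=\big(LU+b_1U+b_2(\phi,\nabla\phi),\ \ \mathcal B^a\mathbf u+\epsilon^2b_3U+\epsilon b_4\nabla\phi+b_5\phi\big),\tag{5.1}$$
where the matrices $b_i$ are bounded in $C^\infty$, uniformly in $\epsilon$. The operator $L$ belongs to a general background.

Call a pair $(f,g)$ *absorbable* if, pointwise,
$$r|f|\le C\big(|U|+|\phi|+|\nabla\phi|\big),\qquad |g|\le C\big(\epsilon^2|U|+\epsilon|\nabla\phi|+|\phi|/r\big).$$
By (A.1), such a pair satisfies
$$\mathcal M(f,g)\le C(\gamma^{-1}+\epsilon^{1/2})\,\mathcal N(\mathbf u).\tag{5.2}$$
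The difference between $\mathcal P\mathbf u$ and $(L_*U,\mathcal B\mathbf u)$ is absorbable. After increasing $\gamma_0$, we obtain
$$\mathcal N(\mathbf u)\le C\mathcal M(\mathcal P\mathbf u),\qquad\gamma\ge\gamma_0.\tag{5.3}$$

The true jump conditions belong to this class. On $\Sigma$, put
$$a=\frac{J(\epsilon\eta^a)}{\epsilon|\nabla\psi^a|}=\eta_0+O(\epsilon)>0.$$

**Lemma 5.1.** *Let $\dot{\mathcal R}$ be the derivative of $\mathcal R$ at $(V^a,\nabla\psi^a)$ in the direction $(U,\nabla\dot\psi)$, where $\dot\psi=\phi/a$. There is a matrix $\Lambda$, bounded in $C^\infty$ together with its inverse, such that $\Lambda\dot{\mathcal R}$ has the form of the second component of (5.1).*

*Proof.* Differentiation gives
$$\dot{\mathcal R}_1=\dot v-J'\dot\eta\,n-a(\nabla\dot\psi)_\perp,\qquad \dot{\mathcal R}_0=\epsilon\sigma'|p|\dot\eta+\sigma\,n\cdot\nabla\dot\psi-\epsilon\partial_3\dot\psi.$$
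Write $\equiv$ for equality modulo terms $\epsilon^2b_3U+\epsilon b_4\nabla\phi+b_5\phi$. By (2.1) and (4.1),
$$(\dot{\mathcal R}_1)_\perp\equiv\dot v_\perp-(\nabla\phi)_\perp,\qquad n\cdot\dot{\mathcal R}_1\equiv-YU,\qquad a\dot{\mathcal R}_0\equiv(1-M)q+n\cdot\nabla\phi.$$
Substituting $n\cdot\dot v=q-YU$ in (4.3) gives
$$n\cdot\mathcal TU\equiv-YU-(1-M)q+O(\epsilon)YU+O(\epsilon)\dot v_\perp.$$
Also $\epsilon\dot v_\perp\equiv\epsilon(\dot{\mathcal R}_1)_\perp$. Hence
$$\mathcal B^a\mathbf u\equiv\big(\dot{\mathcal R}_1-a\dot{\mathcal R}_0\,n,\ -n\cdot\dot{\mathcal R}_1\big)+O(\epsilon)\dot{\mathcal R}.$$
Each $O(\epsilon)$ here is $\epsilon$ times a function smooth up to $\epsilon=0$. The right side defines $\Lambda\dot{\mathcal R}$, and $\Lambda$ is invertible because $a>0$. ∎

### 5.2 Commutators

We differentiate with the vector fields
$$Z\in\{s\partial_s,\ x_3\partial_3,\ r\partial_{y_1},\ r\partial_{y_2}\},$$
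which are tangent to the wall and to the shock. They act on $\phi$ by restriction to $\Sigma$.

Let $\mathsf S$ be the class of matrix functions $b$ for which every $(r\partial)^\alpha b$ is bounded uniformly in $\epsilon$. Let $\mathsf Z^j$ be the class of operators $\sum_{|I|\le j}b_IZ^I$ with $b_I\in\mathsf S$. We have $[Z,\mathsf Z^j]\subset\mathsf Z^j$.

The coefficient $A$ of $\partial_s$ in $L^a$ has determinant $c^2|p|^4M^2(M^2-1)$. The function $(1-M)/\epsilon$ is smooth up to $\epsilon=0$, and it is positive on $\Sigma$ by (4.1). So there is a fixed $\vartheta\in(0,1)$ such that $\epsilon A^{-1}\in\mathsf S$ where $s\le\vartheta r$. In that region $r\partial_3\in\mathsf Z^1$, and therefore
$$\epsilon r\partial_s\in\mathsf S\,rL^a+\mathsf Z^1\qquad\text{for }s\le\vartheta r.\tag{5.4}$$

Choose a rotation $O\in\mathsf S$ of the velocity components, as follows. For $s\le\vartheta r/2$ it is independent of $s$ and takes $e_3$ to $\nabla\varphi$. For $s\ge\vartheta r$ it is the identity. Since $\partial_3\varphi>0$, such an $O$ is obtained by cutting off the angle of rotation as a function of $s/r$. Set $\mathcal Z=OZO^{-1}$. The operators $\mathcal Z$ generate the same classes $\mathsf Z^j$, and they preserve the wall condition.

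**Lemma 5.2.** *For $|I|=j$,*
$$[rL^a,\mathcal Z^I]\in\mathsf Z^{j-1}rL^a+\mathsf Z^j,$$
$$\mathcal B^a(\mathcal Z^IU,Z^I\phi)\in\mathsf Z^j\mathcal B^a\mathbf u+\epsilon\,\mathsf Z^{j-1}U+r^{-1}\mathsf Z^j\phi\qquad\text{on }\Sigma.$$

*Proof.* By induction, it suffices to prove the first assertion for $j=1$. We may argue separately in three overlapping regions. Where $s/r$ and $z/r$ are both bounded below, every $r\partial$ is in $\mathsf Z^1$, and there is nothing to prove.

Where $s\ge\vartheta r$, we have $rL^a\in E_3\,r\partial_3+\mathsf Z^1$, because $v_3^a/x_3$ is smooth. The matrix $E_3$ is constant, and $[Z,r\partial_3]$ is a scalar multiple of $r\partial_3$ modulo $\mathsf Z^1$. This gives the assertion.

Where $s\le\vartheta r/2$, we have
$$O^{-1}rL^aO\in(I-E_3+\epsilon A')\,r\partial_s+\mathsf Z^1,\qquad A'\in\mathsf S.$$
The same argument applies. The only additional term is $\epsilon(ZA')r\partial_s$, which is covered by (5.4).

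For the second assertion, rotate both $U$ and the first three components of $\mathcal B^a$ by $O^{-1}$. The matrix acting on $U$ becomes a constant matrix plus an element of $\epsilon\mathsf S$. The operator acting on $\phi$ lies in $r^{-1}\mathsf Z^1$. Commuting with $Z^I$ gives the result. ∎

### 5.3 Estimates and solvability

**Proposition 5.3.** *Fix $k\ge7$ and bounds for the $b_i$. There are $\gamma\ge k$ and $K\ge2$ such that the following holds for small $\epsilon$. Suppose the background is*
$$(V^a+\bar U,\ \psi^a+\bar\phi/a),$$
*where $\bar{\mathbf u}=(\bar U,\bar\phi)$ is a test pair with $\delta:=\|\bar{\mathbf u}\|_{\mathcal X_k}\le\epsilon^{2K}$. Then every test pair satisfies*
$$\|\mathbf u\|_{\mathcal X_j}\le\epsilon^{-K}\|\mathcal P\mathbf u\|_{\mathcal Y_j},\qquad0\le j\le k.\tag{5.5}$$

*Proof.* Let $\mathsf R$ denote any quantity bounded by
$$C_\gamma\,\epsilon^{-K'}\big(\|\mathcal P\mathbf u\|_{\mathcal Y_j}+\delta\|\mathbf u\|_{\mathcal X_j}\big),$$
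with $K'$ depending only on $k$ and $\gamma$. It suffices to prove $\|\mathbf u\|_{\mathcal X_j}\le\mathsf R$ and then take $K=K'+2$.

The coefficients of $\tilde L=L-L^a$ have $\|\cdot\|_{k,\mathcal D}$ norm at most $C_\gamma\delta$. By (A.3), the following terms contribute only $\mathsf R$: the commutator of $r\tilde L$ with at most $j$ derivatives $r\partial$, applied to $U$; and at most $j-1$ such derivatives of $r\tilde LU$.

*Step 1: tangential derivatives.* Put $\mathcal N_i=\sum_{|I|\le i}\mathcal N(\mathcal Z^IU,Z^I\phi)$ and $\mathcal N_{-1}=0$. Apply (5.3), with all $b_l=0$, to each pair in this sum. We compute the right sides by Lemma 5.2 and substitute for $LU$ and $\mathcal B^a\mathbf u$ from (5.1).

The terms $\epsilon\mathsf Z^{i-1}U$ on $\Sigma$ contribute at most $C\mathcal N_{i-1}$. The terms containing $\mathcal P\mathbf u$ or $\tilde L$ contribute $\mathsf R$. All other terms are absorbable for one of the pairs in $\mathcal N_i$, except that the interior terms containing $\phi$ may carry a factor $(r/z)^i$. Inequality (A.1) allows this factor. By (5.2),
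$$\mathcal N_i\le C(\gamma^{-1}+\epsilon^{1/2})\mathcal N_i+C\mathcal N_{i-1}+\mathsf R,\qquad i\le j.$$
For large $\gamma$ and small $\epsilon$, induction gives $\mathcal N_j\le\mathsf R$. This bounds the three boundary terms in $\|\mathbf u\|_{\mathcal X_j}$. It also bounds $\|Z^IU\|_{0,\mathcal D}$ for $|I|\le j$.

*Step 2: normal derivatives near the shock.* Where $s\le\vartheta r$, (5.4) replaces $r\partial_s$ by tangential derivatives and $rL^a$, at the cost of $\epsilon^{-1}$. Induction on the number of $s$-derivatives bounds the part of $\|U\|_{j,\mathcal D}$ over this region by $\mathsf R$.

*Step 3: normal derivatives near the wall.* We may assume $j\ge1$. Following Schochet [25], we use the vorticity $\omega=\overline\nabla\times\dot v$. Since $\overline\nabla\times\overline\nabla\dot\eta=0$,
$$D_t\omega=\overline\nabla\times(LU)_v+\epsilon\,\overline\nabla v*\overline\nabla\dot v,$$
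where $(LU)_v$ is the velocity component and $*$ is a bilinear expression.

Let $\varpi=\chi(s/r)\,r\omega$, where $\chi=0$ near $0$ and $\chi=1$ on $[\vartheta/2,1]$. The field $D_t$ is tangent to the wall and leaves through the top, and $D_tr\ge\frac12$. Integration by parts therefore gives
$$\gamma\|F\|_{0,\mathcal D}\le C\|rD_tF\|_{0,\mathcal D}$$
for $F$ vanishing near $\Sigma$. Apply this to $(r\partial)^\alpha\varpi$ for $|\alpha|\le j-1$. The terms with $\phi$ are controlled by Step 1 and (A.1). We obtain
$$\gamma\|\varpi\|_{j-1,\mathcal D}\le C\|U\|_{j,\mathcal D}+\mathsf R.$$

Where $s\ge\vartheta r/2$, the fields $r\partial_s$ and $r\partial_y$ lie in $\mathsf Z^1$. The equations express $r\partial_3\dot\eta$ and $r\partial_3\dot v_3$ through tangential derivatives and $rL^aU$. The vorticity $\varpi$ gives $r\partial_3\dot v_1$ and $r\partial_3\dot v_2$, up to tangential derivatives and a term of the same form as $r\tilde LU$. Induction on the number of $x_3$-derivatives, together with Step 2, gives
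$$\|U\|_{j,\mathcal D}\le C\|\varpi\|_{j-1,\mathcal D}+\mathsf R\le C\gamma^{-1}\|U\|_{j,\mathcal D}+\mathsf R.$$
Taking $\gamma$ large completes the proof. ∎

**Proposition 5.4.** *In the setting of Proposition 5.3, the images under $\mathcal P$ of test pairs are dense in $\mathcal Y_k$.*

*Proof.* Let $\mathcal P_0\mathbf u=(L_*U,\mathcal B\mathbf u)$ and $\mathcal P_\mu=(1-\mu)\mathcal P_0+\mu\mathcal P$ for $0\le\mu\le1$. Each $\mathcal P_\mu$ is an operator of the form (5.1) plus a term $(B_1U,B_2U)$. The coefficients $b_i$ have fixed bounds, which we include when choosing $\gamma$ and $K$. The matrices $B_1,B_2$ are smooth, with $|B_1|+|B_2|\le C_\gamma\delta$. Thus
$$\|(B_1U,B_2U)\|_{\mathcal Y_j}\le C_\gamma\delta\|\mathbf u\|_{\mathcal X_j}+C'\|\mathbf u\|_{\mathcal X_{j-1}}.$$
The last term is absent for $j=0$. The constant $C'$ may depend on $\epsilon$ and on higher norms of the background.

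By (5.5) and induction on $j$, we have $\|\mathbf u\|_{\mathcal X_k}\le C'\|\mathcal P_\mu\mathbf u\|_{\mathcal Y_k}$, uniformly in $\mu$. Also $\|(\mathcal P-\mathcal P_0)\mathbf u\|_{\mathcal Y_k}\le C'\|\mathbf u\|_{\mathcal X_k}$, since $L$ cancels.

Complete the test pairs in the norm $\|\mathcal P_0\mathbf u\|_{\mathcal Y_k}$. On this space the operators $\mathcal P_\mu$ are bounded, and uniformly bounded below. By Proposition 4.2, $\mathcal P_0$ is onto $\mathcal Y_k$. By the method of continuity, so is $\mathcal P$. ∎

## 6. Existence and uniqueness for Euler's equations

**Theorem 6.1.** *Assume (1.2) and $\kappa_1\ge\kappa_2>0$.*

*(i) For each $0<T<T_*$ there is $m_0$ with the following property. For every $m\ge m_0$ there is $\epsilon_0>0$ such that, if $0<\epsilon\le\epsilon_0$, there is exactly one attached shock solution of class $C^m$ on $[0,T]$. Its pressure is positive in the compressed region. In the coordinates $(s,x)$ it satisfies*
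$$\|V-V^a\|_{C^m}+\|\psi-\psi^a\|_{C^{m+1}}\le C_N\epsilon^N\qquad\text{for every }N.\tag{6.1}$$
*In particular $\psi=\varphi+O(\epsilon)$ and*
$$P(\rho)\big(s+\psi(x),x\big)=\epsilon\,\eta_0\big(s+\varphi(x),x\big)+O(\epsilon^2).$$

*(ii) If $T>T_*$ and $\epsilon$ is small, there is no attached shock solution of class $C^1$ on $[0,T]$.*

For part (i), we use Sections 2–5 with a slightly larger value of $T$, still less than $T_*$. Then $\mathcal D$ contains the set $\{s+\psi\le T\}$ for small $\epsilon$.

*Proof of existence.* We look for $(V,\psi)=(V^a+U,\psi^a+\phi/a)$. Write
$$L[V,\psi]V=L[V,\psi]U+(L[V,\psi]-L^a)V^a+L^aV^a.$$
Expand the middle term to first order in $(U,\phi,\nabla\phi)$, and expand $\Lambda\mathcal R$ in the same way. By Lemma 5.1, problem (2.2) becomes
$$\mathcal P[\mathbf u]\,\mathbf u=\mathcal G(\mathbf u).\tag{6.2}$$
Here $\mathcal P[\mathbf u]$ has the form (5.1), with fixed $b_i$ and with the background determined by $\mathbf u$. The right side is the sum of a residual from Proposition 3.3 and a smooth function vanishing quadratically in $(U,\phi,\nabla\phi)$.

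Take $k=m+4\ge7$, and choose $\gamma,K$ by Proposition 5.3. The residual is flat at $r=0$ and at $\epsilon=0$. By Lemma A.2, for $\|\mathbf u\|_{\mathcal X_k}\le\epsilon^{2K}$ and every $N$,
$$\|\mathcal G(\mathbf u)\|_{\mathcal Y_k}\le C_{\gamma,N}\epsilon^N+C_\gamma\|\mathbf u\|_{\mathcal X_k}^2.\tag{6.3}$$

Let $\mathbf u_0=0$. By Proposition 5.4, we may choose successive test pairs with
$$\|\mathcal P[\mathbf u_i]\mathbf u_{i+1}-\mathcal G(\mathbf u_i)\|_{\mathcal Y_k}\le2^{-i}\epsilon^{4K}.$$
If $\|\mathbf u_i\|_{\mathcal X_k}\le\epsilon^{2K}$, then (5.5) and (6.3) give $\|\mathbf u_{i+1}\|_{\mathcal X_k}\le C_\gamma\epsilon^{3K}\le\epsilon^{2K}$. So the construction continues.

Up to the errors just allowed,
$$\mathcal P[\mathbf u_i](\mathbf u_{i+1}-\mathbf u_i)=\mathcal G(\mathbf u_i)-\mathcal G(\mathbf u_{i-1})-\big(\mathcal P[\mathbf u_i]-\mathcal P[\mathbf u_{i-1}]\big)\mathbf u_i.$$
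The case $j=0$ of (5.5) therefore gives
$$\|\mathbf u_{i+1}-\mathbf u_i\|_{\mathcal X_0}\le C_\gamma\epsilon^K\|\mathbf u_i-\mathbf u_{i-1}\|_{\mathcal X_0}+2^{2-i}\epsilon^{3K}.$$
The sequence converges in $\mathcal X_0$ and is bounded in $\mathcal X_k$. By Sobolev embedding and interpolation, $U_i$ and $\nabla\phi_i$ converge in $C^m$. The limit solves (6.2) and satisfies the wall conditions.

Taking the upper limit in (5.5) and (6.3) gives $\limsup\|\mathbf u_i\|_{\mathcal X_k}\le C_{\gamma,N}\epsilon^{N-K}$ for every $N$. This proves (6.1). Since $\eta_0>0$ and $\partial_3\varphi\ge\nu$, we have $P>0$ and $\partial_3\psi>0$. Returning to the time $t=s+\psi(x)$ gives an attached shock solution. ∎

*Proof of uniqueness.* Let $\gamma_0$ be an integer for which (5.3) holds for the operator in (6.2). It does not depend on $m$. Set $m_0=2\gamma_0+3$.

Let $\mathbf u$ be the solution just constructed, with front $\psi$. Let $\mathbf u'$ correspond to another attached shock solution of class $C^m$. By Lemma 3.1, both vanish to order $m$ at the edge.

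Put $\mathcal D_t=\mathcal D\cap\{s+\psi\le t\}$. Let $t_0$ be the supremum of the times $t\le T$ for which $\mathbf u'=\mathbf u$ on $\mathcal D_t$. The set $\mathcal D_0$ is a point of the edge, so $t_0\ge0$. Suppose $t_0<T$. By continuity and (6.1), there is $t_1>t_0$ such that both solutions are defined on $\mathcal D_{t_1}$ and have $C^1$ norm at most $\epsilon^2$ there. Subtracting the equations gives
$$\mathcal P[\mathbf u](\mathbf u'-\mathbf u)=O(\epsilon^2)\big(|U'-U|+|\phi'-\phi|+|\nabla(\phi'-\phi)|\big).$$
The right side is absorbable.

We apply (5.3) with $\gamma=\gamma_0$ on $\mathcal D_{t_1}$, as Remark 4.3 permits. To justify this, approximate the background by the iterates $\mathbf u_i$. Approximate $\mathbf u'-\mathbf u$ by test pairs, by cutting off near the edge and smoothing; this is possible because $m\ge m_0$. We conclude that $\mathcal N(\mathbf u'-\mathbf u)=0$ on $\mathcal D_{t_1}$, which contradicts the choice of $t_0$. Both fronts increase with $x_3$, so the two compressed regions coincide. ∎

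*Proof of (ii).* On the shock $\sigma\ge1$, so $\mathcal R_0=0$ gives $|p|\le1+\epsilon|p|$. At the edge this implies
$$|\nabla\tau_\epsilon|\le(1-\epsilon)^{-1}\qquad\text{on }\{\tau_\epsilon\le T\}.$$
If $T>T_*$, there is a point on the $y_1$-axis where $\tau_0<T$ and $|\nabla\tau_0|>1$. The inequality fails there for small $\epsilon$. ∎

The formulas after Theorem 1.2 follow from (3.1) at the contact line, and from (1.4) at $x=0$.

## Appendix A. Hardy and Sobolev inequalities

**Lemma A.1.** *If $G=G(x)$ and $0\le j\le\gamma$, then*
$$\|(r/z)^jG\|_{\mathcal D}\le C\epsilon^{1/2}\|G\|_\Sigma,\qquad \|G\|_{j,\mathcal D}\le C\|G\|_{j,\Sigma}.\tag{A.1}$$
*If $\phi$ vanishes near the edge and $\gamma$ is large, then*
$$\gamma\|\phi/r\|_\Sigma\le C\|n\cdot\nabla\phi\|_\Sigma.\tag{A.2}$$

*Proof.* For the first inequality, use $(r/z)^{2j}r^{-2\gamma-1}\le z^{-2\gamma-1}$ and $\int_0^\infty w^{-2\gamma}ds\le(C_0\epsilon z)^{1-2\gamma}$. For the second, integrate the powers of $r$ in $s$.

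On $\Sigma$, the weight $W^2$ is a constant multiple of $z^{-4\gamma}$. Integrate $\operatorname{div}(z^{-4\gamma-1}\phi^2n)$ over $\Sigma$. The flux through $\{\varphi=T\}$ is outward, $n_3\ge\nu/2$, and $\operatorname{div}n$ is bounded. The Cauchy–Schwarz inequality gives (A.2). ∎

**Lemma A.2.** *Let $7\le k\le\gamma$ and $j\le k$. Suppose $|\alpha|,|\beta|\le j$ and $|\alpha|+|\beta|\le j+1$. On $\mathcal D$ or on $\Sigma$,*
$$\|(r\partial)^\alpha F\,(r\partial)^\beta G\|_0\le C_\gamma\|F\|_k\|G\|_j.\tag{A.3}$$
*If $\mathcal H$ is a smooth function of position and $F$ which vanishes to order $l\in\{1,2\}$ at $F=0$, then $\|\mathcal H(F)\|_k\le C_\gamma\|F\|_k^l$ for small $\|F\|_k$.*

*Proof.* Both sets are convex and have dimension at most four, so $H^3\subset L^\infty$. The norm $\|\cdot\|_j$ dominates the $H^j$ norm. Hence $\|(r\partial)^\alpha F\|_{L^\infty}\le C_\gamma\|F\|_{|\alpha|+3}$ for $|\alpha|\le k-3$.

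If $|\alpha|\le k-3$, put the first factor of (A.3) in $L^\infty$. Otherwise $|\beta|\le j+3-k\le j-3$, and we put the second factor in $L^\infty$. The last assertion follows from the chain rule, since at most one factor in each term has more than $k-3$ derivatives. ∎

## Appendix B. Linear boundary value problems

We use two standard results, for operators with smooth coefficients in smooth domains.

1. Consider a symmetric hyperbolic system whose boundary matrix has constant rank on each boundary component, with a maximal dissipative boundary condition. Smooth data which vanish in the past give a unique smooth solution which vanishes in the past [24, 7]. Inhomogeneous boundary data are reduced to this case by lifting.
2. The same conclusion holds for the wave equation of a Lorentzian metric with timelike boundary. The boundary condition may be the Neumann condition, or the Sommerfeld condition, which prescribes the derivative along an outward future null vector [12, 16].

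In both cases the speed of propagation is finite; see also [4].

In Proposition 4.2 we apply these results with $r$ as the time function, which (4.8) permits. The data vanish for $r\le r_0$, for some $r_0>0$. On $\{r\ge r_0/2\}$ the wall and the shock are disjoint, so finite speed of propagation lets us treat them separately. On the wall, the boundary form of $L_*$ is $q\dot v_3$. It has rank two and vanishes on the maximal subspace $\{\dot v_3=0\}$. The top is a spacelike future boundary and needs no condition. Extending the coefficients and data slightly past it gives solutions smooth on all of $\mathcal D$.
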